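\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Mp}{\mathcal{M}_+(\overline{\Omega})}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\dist}{\mathsf{d}}

\title{Is the recovery of a chemotaxis-consumption system from a measure-type aggregation state unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-uv
\]
in a smooth bounded domain $\Omega\subseteq\R^n$, $n\ge2$, with $\chi>0$. Heihoff showed that an arbitrary Radon measure $u_0$ gives rise to a global classical solution if $\chi\|v_0\|_{L^\infty(\Omega)}<\frac{2}{3n}$. For $n\geq3$, such data are supercritical with respect to the scaling of the system. We prove that the problem is nevertheless well-posed. If
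\[
\chi\|v_0\|_{L^\infty(\Omega)}<\frac1{n+1},
\]
then there is exactly one nonnegative classical solution attaining the data in the vague topology, and no further assumption on its behavior near $t=0$ is needed. This solution depends H\"older continuously on the data in the bounded Lipschitz metric, uniformly for all times. The proof rests on a norm of transport type in which the growth of linearized solutions can be bounded independently of how concentrated the cells are.
\end{abstract}

\section{Introduction}
Models of Keller--Segel type (cf.\ \cite{KS}) describe cells that move along the gradient of a chemical signal, and the most extreme state such a population can be in is an aggregate represented by a singular measure. In this paper we are concerned with the evolution out of such a state in the chemotaxis-consumption system
\begin{equation}\label{problem}
\left\{
\begin{aligned}
u_t&=\Delta u-\chi\nabla\cdot(u\nabla v)&&\text{ on }\Omega\times(0,\infty),\\
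v_t&=\Delta v-uv&&\text{ on }\Omega\times(0,\infty),\\
0&=\partial_\nu u=\partial_\nu v&&\text{ on }\partial\Omega\times(0,\infty),
\end{aligned}
\right.
\end{equation}
which models oxygen-seeking bacteria (cf.\ \cite{Tuval}). Heihoff \cite{H} proved that, in any dimension, every positive Radon measure $u_0$ is instantly smoothed out if $0<\chi\|v_0\|_{L^\infty(\Omega)}<\frac2{3n}$. His solutions are subsequential limits of solutions with regularized data. This leaves a basic question: Does the aggregation state determine what happens afterwards, or does the outcome depend on unresolved details of the aggregate?

Scaling gives reason for doubt. The equations are invariant under the passage to $\lambda^2u(\lambda x,\lambda^2t)$ and $v(\lambda x,\lambda^2t)$, so the critical Lebesgue space for $u_0$ is $L^{n/2}$, and measures are supercritical if $n\ge3$. A solution starting from a Dirac mass has a density of order $t^{-n/2}$, while the usual Gronwall and fixed point arguments tolerate at most $t^{-1}$. Smallness of $v_0$ does not change this order.

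\paragraph{Prior work.}
For smooth data, global classical solutions of \eqref{problem} were obtained under smallness conditions on $v_0$ in \cite{Tao} and \cite{BK}, and recently without any such condition in \cite{SWY}. We refer to \cite{LW} for a survey. For measure-valued data, existence was shown for radial solutions in a disk in \cite{WWX} before the general result of \cite{H}.

The uniqueness results for rough data that we are aware of do not go below the critical scaling. For consumption systems coupled to a fluid, \cite{Diebou} treats small data in critical spaces in any dimension, and \cite{FL} treats measures in the plane, where they are critical, within Kato-type solution classes. Planar uniqueness theorems for measure data are also known for the vorticity equation (cf.\ \cite{GG}) and for the parabolic-elliptic Keller--Segel system (cf.\ \cite{BM}). Transport distances were used in \cite{CLM} to prove uniqueness of bounded solutions to Keller--Segel systems. In supercritical Lebesgue spaces, by contrast, uniqueness has recently been shown to fail for the Keller--Segel system with signal production (cf.\ \cite{LP}).

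\paragraph{Main result.}
We show that \eqref{problem} is well-posed for all measures in all dimensions, in a range of signals that contains the one in \cite{H}. Let $\Mp$ be the set of positive Radon measures on $\Ob$. By a \emph{solution on $(0,T)$} we mean a pair of nonnegative functions $u,v\in C^{2,1}(\Ob\times(0,T))$ that satisfies \eqref{problem} pointwise for $0<t<T$. We say that it has the \emph{initial data} $(u_0,v_0)$ if
\begin{equation}\label{attain}
\io u(\cdot,t)\zeta\to\int_{\Ob}\zeta\,\mathrm{d}u_0\quad\text{and}\quad\io v(\cdot,t)\zeta\to\io v_0\zeta\qquad\text{for all }\zeta\in C^0(\Ob)
\end{equation}
as $t\searrow0$.

\begin{theorem}\label{thm:unique}
Let $\Omega\subseteq\R^n$, $n\ge2$, be a bounded domain with a smooth boundary and let $\chi>0$. Let $u_0\in\Mp$ with $u_0(\Ob)>0$, and let $v_0\in L^\infty(\Omega)$ be nonnegative with
\begin{equation}\label{small}
0<\|v_0\|_{L^\infty(\Omega)}<\frac1{(n+1)\chi}.
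\end{equation}
Then there is a solution $(u,v)$ on $(0,\infty)$ with initial data $(u_0,v_0)$, and $v(\cdot,t)\to v_0$ in $L^p(\Omega)$ for all $p<\infty$ as $t\searrow0$. For each $T\in(0,\infty]$, every solution on $(0,T)$ with these initial data coincides with $(u,v)$.
\end{theorem}

To compare different solutions, we use the bounded Lipschitz norm
\[
\|w\|_*:=\sup\Big\{\int_{\Ob}\zeta\,\mathrm{d}w\;:\;\zeta\in C^1(\Ob),\ |\zeta|\le1,\ |\nabla\zeta|\le1\Big\}
\]
of a signed measure or integrable function $w$. On bounded sets of measures, it metrizes vague convergence.

\begin{theorem}\label{thm:stable}
Let $\Omega$ and $\chi$ be as above, and let $M>1$ and $0<K<\frac1{(n+1)\chi}$. Then there are $C>0$ and $\alpha>0$ such that the following holds: If $(u_0,v_0)$ and $(\tilde u_0,\tilde v_0)$ are initial data as in Theorem~\ref{thm:unique} with $u_0(\Ob),\tilde u_0(\Ob)\in[\frac1M,M]$ and $v_0,\tilde v_0\le K$, then their solutions satisfy
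\[
\sup_{t>0}\Big(\|u(\cdot,t)-\tilde u(\cdot,t)\|_*+\|v(\cdot,t)-\tilde v(\cdot,t)\|_*\Big)\le C\Big(\|u_0-\tilde u_0\|_*+\|v_0-\tilde v_0\|_*\Big)^\alpha.
\]
\end{theorem}

In particular, the solutions of \cite{H} do not depend on the regularization, they inherit all symmetries of their data, and they form a continuous semiflow in the vague topology. We also obtain a description of all solutions with a small signal, in the spirit of Widder's theorem for the heat equation.

\begin{corollary}\label{cor:trace}
Let $(u,v)$ be a solution on $(0,T)$ with $u\not\equiv0$ and $0<\sup v<\frac1{(n+1)\chi}$. Then $(u,v)$ has initial data $(u_0,v_0)$ of the kind considered in Theorem~\ref{thm:unique}, and it is uniquely determined by them.
\end{corollary}

The existence statement in Theorem~\ref{thm:unique} is only a slight extension of \cite{H}. What is new is uniqueness and stability. We do not claim that \eqref{small} is optimal, and our argument does not decide whether uniqueness persists for large signals.

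\paragraph{Approach.}
We do not estimate the difference of two solutions directly. Instead, we join their values at a positive time by a curve of smooth data and estimate the derivative $(U,V)$ of the solutions along this curve. This is the Eulerian method for Wasserstein contraction from \cite{OW} and \cite{DS}, but we have to use a different metric.

Suppose that $\chi=1$ and that the mass is constant along the curve, and write $U=\nabla\cdot F$. In the evolution of $\frac{|F|^2}u+\frac{V^2}v$, the two coupling terms between $F$ and $V$ add up to a divergence. A similar cancellation underlies the weighted antiderivative estimates for traveling waves in \cite{JLW}. There remain terms containing $\nabla u\cdot\nabla v$ and its relatives, for which no useful bound is available near $t=0$. Our main observation, made in Section~\ref{sec:lin}, is that all of them can be absorbed in the evolution of
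\begin{equation}\label{functional}
\io\varphi(v)\left(\frac{|F|^2}u+\frac{V^2}{v(1-v)}\right)^{q},\qquad q=1+\frac2n,
\end{equation}
with a suitable convex weight $\varphi$. The idea of using such a weight comes from the estimate for $\io u^p\varphi(v)$ in \cite{Tao} and \cite{H}. As a result, \eqref{functional} grows at most like $e^{Ct}$, where $C$ does not depend on any norm of $u$ other than its mass.

The absorption requires $q>1$. On the other hand, we show in Section~\ref{sec:curves} that the heat flow leads from any measure to a smooth function along a curve of uniformly small length in the metric given by \eqref{functional}. This step requires $(n-2)q<n$. Our choice of $q$ meets both conditions in every dimension. Consequently, vaguely close data are close in this metric, and the main results follow in Section~\ref{sec:proofs}.

\section{Regular solutions and their uniform properties}\label{sec:reg}
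Replacing $v$ by $\chi v$, we assume from now on that $\chi=1$. We fix $\Omega$, $M>1$ and $K\in(0,\frac1{n+1})$. Unless stated otherwise, the positive constants $c$ and $C$ depend only on these and may change from line to line. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $u(t)$ for $u(\cdot,t)$.

For $0<t\le1$, the kernel $G$ of the Neumann heat semigroup satisfies the standard bound
\[
G_t(x,y)+\sqrt t\,|\nabla_xG_t(x,y)|\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}}
\]
(cf.\ e.g.\ \cite[Lemma 2.2]{SWY}). Since $G_t$ is symmetric, nonnegative and has integral one in each variable, this implies
\begin{equation}\label{heat1}
\|e^{t\Delta}\zeta-\zeta\|_\infty\le C\sqrt t\,\|\nabla\zeta\|_\infty,\qquad\|\nabla e^{t\Delta}\zeta\|_\infty\le C\min\big\{\|\nabla\zeta\|_\infty,\ t^{-\frac12}\|\zeta\|_\infty\big\}
\end{equation}
for $\zeta\in C^1(\Ob)$, and, for signed measures $w$ and $p\in[1,\infty]$,
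\begin{equation}\label{heat2}
\|e^{t\Delta}w\|_p\le Ct^{-\frac n2(1-\frac1p)}|w|(\Ob),\qquad\|e^{t\Delta}w\|_1\le Ct^{-\frac12}\|w\|_*,\qquad\|e^{t\Delta}w\|_\infty\le Ct^{-\frac{n+1}2}\|w\|_*.
\end{equation}

We will mostly work with data from the convex set
\[
\Reg:=\Big\{(u_0,v_0)\in C^\infty(\Ob)^2\;:\;\partial_\nu u_0=\partial_\nu v_0=0,\ \ u_0>0,\ \ 0<v_0\le K,\ \ \tfrac1M\le\io u_0\le M\Big\}.
\]
Let $\mathcal X$ and $\mathcal Y_T$ be the subspaces of $C^{2+\frac12}(\Ob)$ and $C^{2+\frac12,1+\frac14}(\Ob\times[0,T])$, respectively, consisting of functions with vanishing normal derivative.

\begin{lemma}\label{lem:regular}
For each $(u_0,v_0)\in\Reg$ there is a global solution $(u,v)$ that starts from $(u_0,v_0)$ and belongs to $\mathcal Y_T^2$ for all $T>0$. It is unique in $C^{2,1}(\Ob\times[0,T])^2$ and smooth for $t>0$. It satisfies $\io u(t)=\io u_0$ and $(u(t),v(t))\in\Reg$ for all $t\geq0$.

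Near each point of $\Reg$, the map $(u_0,v_0)\mapsto(u,v)$ is the restriction of a $C^1$ map from an open subset of $\mathcal X^2$ to $\mathcal Y_T^2$. Its derivative in the direction $(U_0,V_0)$ is the solution $(U,V)\in\mathcal Y_T^2$ of
\begin{equation}\label{linearized}
U_t=\Delta U-\nabla\cdot(U\nabla v+u\nabla V),\qquad V_t=\Delta V-uV-vU,\qquad(U,V)(0)=(U_0,V_0),
\end{equation}
which is smooth for $t>0$ as well.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{SWY}, nonnegative data in $\mathcal X^2$ have a global classical solution for which $u$ and $\nabla v$ are bounded on finite time intervals. For signals as small as ours, global existence goes back to \cite{BK}. The stated regularity follows from linear parabolic theory (cf.\ \cite{LSU}), and the invariance of $\Reg$ follows from mass conservation and the strong maximum principle. Uniqueness follows from Gronwall's lemma applied to $\io(u-\tilde u)^2+\Lambda\io(v-\tilde v)^2$ with $\Lambda$ large.

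Now consider the smooth map
\[
(u,v)\mapsto\big(u_t-\Delta u+\nabla\cdot(u\nabla v),\ v_t-\Delta v+uv,\ u(0),\ v(0)\big)
\]
from $\mathcal Y_T^2$ to $C^{\frac12,\frac14}(\Ob\times[0,T])^2\times\mathcal X^2$. Its derivative is a compact perturbation of the triangular operator $(U,V)\mapsto(U_t-\Delta U+u\Delta V,\ V_t-\Delta V,\ U(0),\ V(0))$, which is an isomorphism by Schauder theory. The derivative is injective by the same $L^2$ estimate as before, and hence it is an isomorphism too. The inverse function theorem and uniqueness give the claim.
\end{proof}

We call these solutions \emph{regular}. The next three lemmas collect estimates that hold uniformly for all of them. Except for the decay statement, they are variants of estimates in \cite{H}.

\begin{lemma}\label{lem:Lp}
Let $1<p\le\frac23(n+1)$ and $\gamma:=\frac n2(p-1)$. Then every regular solution satisfies
\[
\io u^p(t)+\int_t^\infty\!\!\io u^p|\nabla v|^2\le C(p)(1+t^{-\gamma})\qquad\text{for all }t>0.
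\]
\end{lemma}
\begin{proof}
Let $\beta:=n+1$, $\Phi(s):=e^{(p-1)\beta s^2/2}$ and $y:=\io u^p\Phi(v)$. Integrating by parts and dropping the nonpositive consumption term, we obtain
\[
\frac{y'}p\le-(p-1)\io\Phi u^{p-2}|\nabla u|^2+\io\big((p-1)\Phi-2\Phi'\big)u^{p-1}\nabla u\cdot\nabla v+\io\Big(\Phi'-\frac{\Phi''}p\Big)u^p|\nabla v|^2.
\]
Here $\Phi'=(p-1)\beta v\Phi$ and $\Phi''\ge(p-1)\beta\Phi$, while $0\le\beta v\le1$ and $\frac\beta p\ge\frac32$. Therefore
\begin{align*}
\frac{y'}{p(p-1)}&\le\io\Phi\Big(-u^{p-2}|\nabla u|^2+u^{p-1}|\nabla u||\nabla v|-\frac12u^p|\nabla v|^2\Big)\\
&\le-\frac14\io u^{p-2}|\nabla u|^2-\frac16\io u^p|\nabla v|^2.
\end{align*}
The Gagliardo--Nirenberg inequality and the mass bound give $y\le C(\io|\nabla u^{p/2}|^2)^{\gamma/(1+\gamma)}+C$. Thus $y'\le-c(y-C)_+^{1+1/\gamma}$, which implies $y(t)\le C(1+t^{-\gamma})$, with constants depending on $p$. Integrating the differential inequality over $(t,\infty)$ completes the proof.
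\end{proof}

\begin{lemma}\label{lem:zero}
Every regular solution satisfies
\[
\|u(t)-u_0\|_*+\|v(t)-v_0\|_*\le Ct^{\frac14}\quad\text{and}\quad\|v(t)-e^{t\Delta}v_0\|_1\le MKt\qquad\text{for all }t\in(0,1].
\]
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:Lp} with $p=1+\frac1n$, for which $\gamma=\frac12$ and $\io u^{2-p}\le C$. For $s\le1$,
\[
\int_s^{2s}\!\!\io u|\nabla v|\le\Big(\int_s^{2s}\!\!\io u^p|\nabla v|^2\Big)^{\frac12}\Big(\int_s^{2s}\!\!\io u^{2-p}\Big)^{\frac12}\le Cs^{\frac14}.
\]
Dyadic summation gives $\int_0^t\io u|\nabla v|\le Ct^{\frac14}$. The bound for $u$ now follows from \eqref{heat1} and the identity
\[
\io(u(t)-u_0)\zeta=\io u_0(e^{t\Delta}\zeta-\zeta)+\int_0^t\!\!\io u(s)\nabla v(s)\cdot\nabla e^{(t-s)\Delta}\zeta\,\mathrm{d}s.
\]
Finally, $\|v(t)-e^{t\Delta}v_0\|_1\le\int_0^t\io uv\le MKt$, and $\|e^{t\Delta}v_0-v_0\|_*\le C\sqrt t$ by \eqref{heat1}.
\end{proof}

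\begin{lemma}\label{lem:late}
For all $t_1>t_0>0$ there is $\sigma\in(0,1)$ such that the regular solutions form a bounded subset of $C^{2+\sigma,1+\frac\sigma2}(\Ob\times[t_0,t_1])^2$. Moreover, with $\bar u:=\frac1{|\Omega|}\io u_0$, they satisfy
\[
\|u(t)-\bar u\|_*+\|v(t)\|_*\le Ce^{-ct}\qquad\text{for all }t\ge0.
\]
\end{lemma}
\begin{proof}
The standard bootstrap argument carried out in \cite[Lemmas 4.1, 4.2 and 4.4]{H} derives such H\"older bounds from a bound for $v$ in $L^\infty(\Omega)$ and a bound for $u$ in $L^p(\Omega)$ with some $p>\frac n2$ on compact subintervals of $(0,\infty)$. The latter is provided by Lemma~\ref{lem:Lp}, as $\frac23(n+1)>\frac n2$.

Since $\Reg$ is invariant, it follows that $u\le C$ for all $t\ge1$. For these times, with some constant $C_1$,
\[
\ddt\io(u-\bar u)^2\le-\io|\nabla u|^2+C_1\io|\nabla v|^2\quad\text{and}\quad\ddt\io v^2=-2\io|\nabla v|^2-2\io uv^2.
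\]
The mean $\bar v$ of $v$ satisfies $\frac1M\bar v^2\le\io u\bar v^2\le2\io uv^2+C\io(v-\bar v)^2$. By Poincar\'e's inequality, we therefore have $\io v^2\le C(\io|\nabla v|^2+\io uv^2)$. Hence $y:=\io(u-\bar u)^2+C_1\io v^2$ satisfies $y'\le-cy$ on $(1,\infty)$ and $y(1)\le C$. For $t\le1$ the claim is trivial.
\end{proof}

\section{An estimate for the linearized system up to $t=0$}\label{sec:lin}
Throughout this section, $(u,v)$ is a regular solution and $(U,V)$ solves \eqref{linearized}. We assume that
\begin{equation}\label{decomp}
U_0=\mu u_0+\nabla\cdot F_0\quad\text{with }\mu\in\R\text{ and }F_0\in H^1(\Omega;\R^n),\ F_0\cdot\nu=0\text{ on }\partial\Omega.
\end{equation}
The number $\mu$ accounts for a change of mass and $F_0$ for a displacement of cells. We first propagate this decomposition in time.

\begin{lemma}\label{lem:flux}
There is $F\in C^0([0,\infty);H^1(\Omega;\R^n))$, smooth on $\Ob\times(0,\infty)$, such that $F(0)=F_0$, $U=\mu u+\nabla\cdot F$ and
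\begin{equation}\label{Feq}
F_t=\Delta F-(\nabla\cdot F)\nabla v-u\nabla V.
\end{equation}
On $\partial\Omega\times(0,\infty)$, it satisfies $F\cdot\nu=0$ and $\partial_\nu|F|^2\le C|F|^2$.
\end{lemma}
\begin{proof}
The function $\rho:=U-\mu u$ solves $\rho_t=\Delta\rho-\nabla\cdot J$ with $J:=\rho\nabla v+u\nabla V$, and $\partial_\nu\rho=J\cdot\nu=0$ on $\partial\Omega$. For a vector field $F$, we write $\omega_{ij}:=\partial_iF_j-\partial_jF_i$ and consider the absolute boundary conditions
\begin{equation}\label{absolute}
F\cdot\nu=0,\qquad\sum_i\nu_i\omega_{ij}=0\quad\text{for all }j.
\end{equation}
Under these conditions, $-\Delta$ is a nonnegative self-adjoint operator in $L^2(\Omega;\R^n)$ with form domain $\{F\in H^1(\Omega;\R^n):F\cdot\nu=0\}$, and it enjoys elliptic regularity of all orders (cf.\ \cite[Chapter 5, Section 9]{Taylor}). As $J$ is continuous up to $t=0$ and smooth for $t>0$, the problem $F_t=\Delta F-J$, $F(0)=F_0$, with \eqref{absolute} has a solution of the stated regularity.

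We have $\Delta F_j=\partial_j\nabla\cdot F+\sum_i\partial_i\omega_{ij}$. For smooth $\zeta$, antisymmetry of $\omega$ and \eqref{absolute} give $\sum_{i,j}\io\partial_i\omega_{ij}\partial_j\zeta=0$. Consequently,
\[
\ddt\io(\nabla\cdot F)\zeta=-\io F_t\cdot\nabla\zeta=-\io\nabla(\nabla\cdot F)\cdot\nabla\zeta+\io J\cdot\nabla\zeta.
\]
Thus $\nabla\cdot F-\rho$ is a weak solution of the Neumann heat equation with zero initial data, and so it vanishes. This proves $U=\mu u+\nabla\cdot F$ and \eqref{Feq}. Finally, we use the second condition in \eqref{absolute} and differentiate the first one in the tangential direction $F$ to find
\[
\partial_\nu|F|^2=2\sum_{i,j}F_j\nu_i\partial_jF_i=-2\sum_{i,j}F_iF_j\partial_j\nu_i\le C|F|^2.\qedhere
\]
\end{proof}

We next derive a pointwise inequality for the expression in parentheses in \eqref{functional}. Note that $0<v\le K<\frac13$. For $\eta\in(0,1)$, we put
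\[
g:=v(1-v),\qquad D:=\frac Fu,\qquad z:=\frac Vg,\qquad A:=u|D|^2,\qquad E:=\eta+A+gz^2.
\]
We further let $\xi$ be the orthogonal projection of $\nabla v$ onto the span of $D$, so that $\xi=0$ where $D=0$. At every point,
\begin{equation}\label{xi}
(D\cdot\nabla v)D=|D|^2\xi,\qquad\xi\cdot D=\nabla v\cdot D,\qquad\xi\cdot\nabla v=|\xi|^2\le|\nabla v|^2,\qquad|2\xi-\nabla v|=|\nabla v|.
\end{equation}
The field $\xi$ will never be differentiated. The purpose of the factor $1-v$ in $g$ is to produce a dissipative term $-2z^2|\nabla v|^2$, which is needed in the last step of the following proof.

\begin{lemma}\label{lem:pointwise}
With $L:=\partial_t-\Delta$, the inequality
\begin{align*}
LE\le{}&\nabla\cdot\big(A\nabla v-2vzF\big)-2\xi\cdot\nabla E+\frac{n-1}2A|\nabla v|^2\\
&-uvz^2+2(2+v)vzF\cdot\nabla v-2\mu uvz+\frac14uv^2A
\end{align*}
holds on $\Ob\times(0,\infty)$.
\end{lemma}
\begin{proof}
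We write $g'=1-2v$. The chain rule and \eqref{Feq} give
\begin{align*}
LA&=2D\cdot LF-|D|^2Lu-2u|\nabla D|^2\\
&=-2(\nabla\cdot F)D\cdot\nabla v-2F\cdot\nabla V+\nabla\cdot(A\nabla v)-u\nabla v\cdot\nabla|D|^2-2u|\nabla D|^2.
\end{align*}
Using $LV=-uV-v\nabla\cdot F-\mu uv$ and $2g-vg'=v$, we similarly find
\begin{align*}
L(gz^2)&=2zLV-g'z^2Lv-2g|\nabla z|^2-2z^2|\nabla v|^2\\
&=-uvz^2-2vz\nabla\cdot F-2\mu uvz-2g|\nabla z|^2-2z^2|\nabla v|^2.
\end{align*}
As $V=vz-v^2z$, the two coupling terms combine to
\[
-2F\cdot\nabla V-2vz\nabla\cdot F=-2\nabla\cdot(vzF)+2v^2F\cdot\nabla z+4vzF\cdot\nabla v.
\]
The only remaining occurrence of $\nabla u$ outside of a divergence is in $\nabla\cdot F=u\nabla\cdot D+D\cdot\nabla u$. We eliminate it by means of the identity
\[
|D|^2\nabla u=\nabla E-u\nabla|D|^2-2gz\nabla z-g'z^2\nabla v,
\]
which together with \eqref{xi} yields
\[
-2(\nabla\cdot F)D\cdot\nabla v=-2u(\nabla\cdot D)D\cdot\nabla v-2\xi\cdot\nabla E+2u\xi\cdot\nabla|D|^2+4gz\xi\cdot\nabla z+2g'z^2|\xi|^2.
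\]
Adding up, we arrive at
\[
LE=\nabla\cdot(A\nabla v-2vzF)-2\xi\cdot\nabla E-uvz^2+4vzF\cdot\nabla v-2\mu uvz+I_1+I_2,
\]
where, with $S_{ij}:=(2\xi-\nabla v)_iD_j-(D\cdot\nabla v)\delta_{ij}$,
\begin{align*}
I_1&:=-2u|\nabla D|^2+2u\sum_{i,j}S_{ij}\partial_iD_j,\\
I_2&:=-2g|\nabla z|^2+2(2gz\xi+v^2F)\cdot\nabla z+2g'z^2|\xi|^2-2z^2|\nabla v|^2.
\end{align*}
By \eqref{xi}, we have $|S|^2=|D|^2|\nabla v|^2+(n-2)(D\cdot\nabla v)^2$, and hence
\[
I_1\le\frac u2|S|^2\le\frac{n-1}2A|\nabla v|^2.
\]
Completing the square in $\nabla z$ and using $F\cdot\xi=F\cdot\nabla v$, we also obtain
\[
I_2\le2z^2\big((g+g')|\xi|^2-|\nabla v|^2\big)+2v^2zF\cdot\nabla v+\frac{v^3}{2(1-v)}uA.
\]
The first term on the right is nonpositive because $g+g'=1-v-v^2\le1$. Since $\frac v{2(1-v)}\le\frac14$, the claim follows.
\end{proof}

We now fix the exponent and the weight in \eqref{functional}. Let
\[
a:=\frac2n\in(0,1],\qquad q:=1+a,\qquad b:=2+a=(n+1)a,
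\]
and, for $s\in[0,K]$,
\[
\varphi(s):=\big(1-(n+1)s\big)^{-a}e^{-bs},\qquad k(s):=\frac{\varphi'(s)}{\varphi(s)}=\frac b{1-(n+1)s}-b.
\]
As $K<\frac1{n+1}$, the functions $\varphi$, $\frac1\varphi$ and $k$ are bounded on $[0,K]$. Moreover,
\begin{equation}\label{kprops}
k'=\frac{(k+b)^2}a,\qquad\frac{b^2}q=4+\frac{a^2}q\ge4+\frac{a^2}2,\qquad\frac{k(s)}q\ge\frac{b^2}{aq}s\ge4s.
\end{equation}
The following lemma is the core of the paper.

\begin{lemma}\label{lem:key}
For all $t\ge0$,
\begin{equation}\label{key}
\Big\|\frac F{\sqrt u}(t)\Big\|_{2q}+\Big\|\frac V{\sqrt v}(t)\Big\|_{2q}\le Ce^{Ct}\left(|\mu|+\Big\|\frac{F_0}{\sqrt{u_0}}\Big\|_{2q}+\Big\|\frac{V_0}{\sqrt{v_0}}\Big\|_{2q}\right).
\end{equation}
The left-hand side can be replaced by $\|U(t)\|_*+\|V(t)\|_*$.
\end{lemma}
\begin{proof}
We write $k$ for $k(v)$ and put
\[
f:=\varphi(v)E^q,\qquad W:=q\varphi(v)E^{q-1},\qquad\Xi:=\frac{\nabla W}W=a\frac{\nabla E}E+k\nabla v,\qquad\Theta:=\Xi+(2+v)\nabla v.
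\]
We further abbreviate $X:=|\Xi|$ and $Y:=|\nabla v|$. By the chain rule,
\[
Lf=W\Big(LE-a\frac{|\nabla E|^2}E-2k\nabla E\cdot\nabla v-\frac{k'+k^2}qEY^2-\frac kquvE\Big).
\]
We insert Lemma~\ref{lem:pointwise} and integrate its divergence term by parts, which causes no boundary terms as $\nabla v\cdot\nu=F\cdot\nu=0$. By \eqref{kprops}, we have $\frac14uv^2A\le\frac kquvE$. Thus
\begin{equation}\label{fineq}
\ddt\io f\le\int_{\partial\Omega}\partial_\nu f+\io W(B_1+B_2),
\end{equation}
where
\begin{align*}
B_1&:=-a\frac{|\nabla E|^2}E-2k\nabla E\cdot\nabla v-2\xi\cdot\nabla E-\frac{k'+k^2}qEY^2,\\
B_2&:=\frac{n-1}2AY^2-A\,\Xi\cdot\nabla v-uvz^2+2uvz(D\cdot\Theta-\mu).
\end{align*}

Substituting $\nabla E=\frac Ea(\Xi-k\nabla v)$ and using \eqref{xi}, the equation for $k'$ and $b=q+1$, we find
\begin{align*}
\frac aEB_1&=-X^2+k^2Y^2-2\xi\cdot\Xi+2k|\xi|^2-\frac{(k+b)^2+ak^2}qY^2\\
&\le-X^2+2XY-\frac{b^2+2k}qY^2.
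\end{align*}
In $B_2$, we complete the square in $z$ to obtain
\[
-uvz^2+2uvz(D\cdot\Theta-\mu)\le uv(D\cdot\Theta-\mu)^2\le vA|\Theta|^2+B_3,\qquad B_3:=2|\mu|\sqrt{uE}\,|\Theta|+\mu^2u.
\]
Since $0<v<\frac13$, we have $|2v(2+v)-1|\le1$ and $(2+v)^2\le6$, so that
\[
v|\Theta|^2-\Xi\cdot\nabla v=vX^2+\big(2v(2+v)-1\big)\Xi\cdot\nabla v+v(2+v)^2Y^2\le\frac13X^2+XY+6vY^2.
\]
Using $A\le E$, $a\le1$ and $a\frac{n-1}2=1-\frac a2$, we conclude that
\[
\frac aE(B_2-B_3)\le\frac13X^2+aXY+\Big(1-\frac a2+6v\Big)Y^2.
\]
We add the estimates for $B_1$ and $B_2$. Here $6v\le\frac{2k}q$ and $\frac{b^2}q\ge4+\frac{a^2}2$ by \eqref{kprops}, and $bXY\le\frac58X^2+\frac25b^2Y^2$. Therefore
\begin{align*}
\frac aE(B_1+B_2-B_3)&\le-\frac23X^2+bXY+\Big(1-\frac a2-\frac{b^2}q\Big)Y^2\\
&\le-\frac1{24}X^2+\Big(-\frac75+\frac{11}{10}a-\frac1{10}a^2\Big)Y^2\le-\frac1{24}(X^2+Y^2).
\end{align*}
As $|\Theta|\le X+3Y$, Young's inequality also gives $B_3\le\frac E{48a}(X^2+Y^2)+C\mu^2u$. Hence
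\begin{equation}\label{interior}
W(B_1+B_2)\le-\frac q{48a}f(X^2+Y^2)+C\mu^2uE^{q-1}.
\end{equation}

On the boundary, $u$, $v$ and $V$ have vanishing normal derivatives, so Lemma~\ref{lem:flux} gives $\partial_\nu f=\frac Wu\partial_\nu|F|^2\le Cf$. Since $\nabla f=\frac fa(q\Xi-k\nabla v)$, the trace inequality in $W^{1,1}(\Omega)$ yields
\[
\int_{\partial\Omega}\partial_\nu f\le C\io f(1+X+Y)\le\frac q{48a}\io f(X^2+Y^2)+C\io f.
\]
Combining this with \eqref{fineq}, \eqref{interior} and H\"older's inequality, we see that $N:=(\io f)^{1/q}$ satisfies
\[
N'\le CN+C\mu^2\|u\|_q\qquad\text{on }(0,\infty).
\]
Since $q\le\frac23(n+1)$, Lemma~\ref{lem:Lp} gives $\|u(t)\|_q\le C(1+t^{-\frac n{n+2}})$, which is integrable at $t=0$. Furthermore, $N$ is continuous at $t=0$ because $H^1(\Omega)\hookrightarrow L^{2q}(\Omega)$. Gronwall's lemma thus gives $N(t)\le Ce^{Ct}(N(0)+\mu^2)$ with $C$ independent of $\eta$. We let $\eta\searrow0$ and use $\frac23v\le g\le v$ to obtain \eqref{key}.

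The last claim follows from $\|U\|_*\le M|\mu|+\|F\|_1\le M|\mu|+\sqrt M\,\|F/\sqrt u\|_2$ and $\|V\|_*\le\|V\|_1\le\|V/\sqrt v\|_1$.
\end{proof}

\section{Short curves between vaguely close initial data}\label{sec:curves}
We now integrate Lemma~\ref{lem:key} along curves. An \emph{admissible curve} is a map $[0,1]\ni\theta\mapsto(u_0^\theta,v_0^\theta)\in\Reg$ that is continuous on $[0,1]$ and continuously differentiable on $(0,1)$ with values in $\mathcal X^2$. We say that it has \emph{length at most $\ell$} if, for each $\theta\in(0,1)$, there is a decomposition $\partial_\theta u_0^\theta=\mu^\theta u_0^\theta+\nabla\cdot F_0^\theta$ as in \eqref{decomp} such that
\[
|\mu^\theta|+\Big\|\frac{F_0^\theta}{\sqrt{u_0^\theta}}\Big\|_{2q}+\Big\|\frac{\partial_\theta v_0^\theta}{\sqrt{v_0^\theta}}\Big\|_{2q}\le h(\theta)
\]
for some function $h$ with $\int_0^1h\le\ell$. For two solutions $(u,v)$ and $(\tilde u,\tilde v)$, we write
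\[
\dist(t):=\|u(t)-\tilde u(t)\|_*+\|v(t)-\tilde v(t)\|_*.
\]

\begin{lemma}\label{lem:length}
If the data of two regular solutions are joined by finitely many consecutive admissible curves of total length at most $\ell$, then $\dist(t)\le Ce^{Ct}\ell$ for all $t\ge0$.
\end{lemma}
\begin{proof}
By the triangle inequality, it suffices to consider one curve. According to Lemma~\ref{lem:regular}, the corresponding solutions $(u^\theta,v^\theta)$ depend continuously on $\theta\in[0,1]$, and for $\theta\in(0,1)$ their $\theta$-derivatives solve \eqref{linearized}. Lemma~\ref{lem:key} gives $\|\partial_\theta u^\theta(t)\|_*+\|\partial_\theta v^\theta(t)\|_*\le Ce^{Ct}h(\theta)$, and we integrate this over $\theta$.
\end{proof}

The length involves the weight $1/\sqrt{u_0^\theta}$ and an exponent larger than two, so it is not obvious that concentrated data are at a bounded distance from smooth ones. The next lemma shows that they are.

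\begin{lemma}\label{lem:heatcurve}
For $(u_0,v_0)\in\Reg$ and $\tau\in(0,1]$, the curve $\theta\mapsto(e^{\theta\tau\Delta}u_0,v_0)$ is admissible and has length at most $C\tau^{\frac1{n+2}}$.
\end{lemma}
\begin{proof}
Admissibility follows from Schauder theory. We use an inequality of Lions--Villani type (cf.\ \cite{LV}). If $w\in C^2(\Ob)$ is positive with $\partial_\nu w=0$, then
\[
\io\frac{|\nabla w|^{2q}}{w^q}=\frac1{q-1}\io w^{1-q}\,\nabla\cdot\big(|\nabla w|^{2q-2}\nabla w\big)\le C\io\Big(\frac{|\nabla w|^2}w\Big)^{q-1}|\nabla^2w|.
\]
By H\"older's inequality and elliptic regularity, $\|\nabla w/\sqrt w\|_{2q}^2\le C\|\nabla^2w\|_q\le C\|\Delta w\|_q$. For $w=e^{s\Delta}u_0$ with $s\in(0,1]$, analyticity of the semigroup and \eqref{heat2} give $\|\Delta w\|_q\le Cs^{-1-\frac n{n+2}}$, and hence
\[
\Big\|\frac{\nabla w}{\sqrt w}\Big\|_{2q}\le Cs^{-\frac{n+1}{n+2}}.
\]
With $\mu^\theta=0$ and $F_0^\theta=\tau\nabla e^{\theta\tau\Delta}u_0$, the length is thus at most $C\int_0^\tau s^{-\frac{n+1}{n+2}}\,\mathrm{d}s$.
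\end{proof}

\begin{lemma}\label{lem:finite}
Let $\alpha_0:=\frac1{2(n+1)(n+2)}$. Any two regular solutions satisfy
\[
\dist(t)\le Ce^{Ct}\big(\|u_0-\tilde u_0\|_*+\|v_0-\tilde v_0\|_1\big)^{\alpha_0}\qquad\text{for all }t\ge0.
\]
\end{lemma}
\begin{proof}
Let $\delta:=\|u_0-\tilde u_0\|_*+\|v_0-\tilde v_0\|_1$. As $\dist\le C$, we may assume that $\delta\in(0,1)$. We join the two data in three steps, changing one component at a time.

\emph{Step 1: The signal.} Along $v_0^\theta:=(1-\theta)v_0+\theta\tilde v_0$, we have $v_0^\theta\ge\theta(1-\theta)|\tilde v_0-v_0|$. The length of this curve is therefore at most
\[
\|\tilde v_0-v_0\|_q^{\frac12}\int_0^1\frac{\mathrm{d}\theta}{\sqrt{\theta(1-\theta)}}\le C\delta^{\frac1{2q}}\le C\delta^{\frac14}.
\]

\emph{Step 2: The mass.} The masses $m:=\io u_0$ and $\tilde m:=\io\tilde u_0$ satisfy $|m-\tilde m|\le\delta$. The curve $u_0^\theta:=(\tilde m/m)^\theta u_0$ has length at most $|\log(\tilde m/m)|\le M\delta$. It ends at a function $\hat u_0$ of mass $\tilde m$ with $\|\hat u_0-\tilde u_0\|_*\le2\delta$.

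\emph{Step 3: The distribution of the cells.} Let $\tau:=\delta^{\frac1{2(n+1)}}$, $w_0:=e^{\tau\Delta}\hat u_0$ and $w_1:=e^{\tau\Delta}\tilde u_0$. By Lemma~\ref{lem:heatcurve}, we can pass from $\hat u_0$ to $w_0$ and from $w_1$ to $\tilde u_0$ along curves of length at most $C\tau^{\frac1{n+2}}=C\delta^{\alpha_0}$. We join $w_0$ to $w_1$ by
\[
u_0^\theta:=\big(1-\lambda(\theta)\big)\big((1-\theta)w_0+\theta w_1\big)+\lambda(\theta)\frac{\tilde m}{|\Omega|},\qquad\lambda(\theta):=\delta\theta(1-\theta).
\]
According to \eqref{heat2}, $\|w_1-w_0\|_\infty\le C\tau^{-\frac{n+1}2}\delta$ and $\|w_0\|_\infty+\|w_1\|_\infty\le C\tau^{-\frac n2}$. Hence
\[
\|\partial_\theta u_0^\theta\|_\infty\le C\tau^{-\frac{n+1}2}\delta=C\delta^{\frac34}.
\]
As $\partial_\theta u_0^\theta$ has mean zero, we can take $\mu^\theta=0$ and $F_0^\theta=\nabla\psi$, where $\Delta\psi=\partial_\theta u_0^\theta$ and $\partial_\nu\psi=0$. Then $\|F_0^\theta\|_{2q}\le C\|F_0^\theta\|_{H^1(\Omega)}\le C\delta^{\frac34}$. Since $u_0^\theta\ge c\delta\theta(1-\theta)$, this curve has length at most $C\delta^{\frac14}$.

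The total length is at most $C\delta^{\alpha_0}$, and Lemma~\ref{lem:length} completes the proof.
\end{proof}

It remains to weaken the norm for the signal and to remove the growth in time.

\begin{lemma}\label{lem:uniform}
There is $\alpha>0$ such that any two regular solutions satisfy $\sup_{t\ge0}\dist(t)\le C\,\dist(0)^\alpha$.
\end{lemma}
\begin{proof}
We may again assume that $\delta:=\dist(0)\in(0,1)$. Lemma~\ref{lem:zero} shows that $\dist(t)\le C\delta^{\frac14}$ for $t\le\delta$. Together with \eqref{heat2}, it also gives
\[
\|v(\delta)-\tilde v(\delta)\|_1\le\|e^{\delta\Delta}(v_0-\tilde v_0)\|_1+2MK\delta\le C\delta^{\frac12}.
\]
Applying Lemma~\ref{lem:finite} from time $\delta$ on, we find a constant $C_2$ such that $\dist(t)\le C_2e^{C_2t}\delta^{\frac{\alpha_0}4}$ for all $t\ge0$. On the other hand, the two masses differ by at most $\delta$, so Lemma~\ref{lem:late} yields $\dist(t)\le\delta+Ce^{-ct}$. We use the first bound for $t\le\frac{\alpha_0}{8C_2}\log\frac1\delta$ and the second one for all later times.
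\end{proof}

\section{Uniqueness and stability for measure-valued data}\label{sec:proofs}
Lemma~\ref{lem:uniform} involves no information on the data beyond the bounds $M$ and $K$. To apply it to arbitrary solutions, we therefore only have to check that these bounds are inherited from \eqref{attain}.

\begin{lemma}\label{lem:any}
Let $(u,v)$ be a solution on $(0,T)$ with initial data $(u_0,v_0)$ such that $u_0(\Ob)\in[\frac1M,M]$, $0\le v_0\le K$ and $v_0\not\equiv0$. Then, for each $s\in(0,T)$, we have $(u(s),v(s))\in\Reg$, and $(u,v)(s+\cdot)$ coincides on $[0,T-s)$ with the regular solution for these data.
\end{lemma}
\begin{proof}
By parabolic regularity theory, $u$ and $v$ are smooth on $\Ob\times(0,T)$. The mass of $u$ is constant and thus equals $u_0(\Ob)$. By comparison,
\[
v(x,t)\le\io G_{t-s}(x,y)v(y,s)\,\mathrm{d}y\qquad\text{for }0<s<t<T.
\]
As $s\searrow0$, we have $G_{t-s}(x,\cdot)\to G_t(x,\cdot)$ uniformly, so \eqref{attain} gives $v(t)\le e^{t\Delta}v_0\le K$. Neither $u(s)$ nor $v(s)$ vanishes identically for small $s$, and hence $u,v>0$ on $\Ob\times(0,T)$ by the strong maximum principle. The last claim follows from the uniqueness statement in Lemma~\ref{lem:regular}.
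\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unique} and~\ref{thm:stable}]
Let $(u,v)$ and $(\tilde u,\tilde v)$ be two solutions on $(0,T)$ whose initial data satisfy the assumptions of Lemma~\ref{lem:any}. That lemma and Lemma~\ref{lem:uniform} give
\[
\dist(t)\le C\,\dist(s)^\alpha\qquad\text{for all }0<s<t<T.
\]
By \eqref{attain}, $\dist(s)\to\|u_0-\tilde u_0\|_*+\|v_0-\tilde v_0\|_*$ as $s\searrow0$. This proves the estimate in Theorem~\ref{thm:stable}. Since any data as in Theorem~\ref{thm:unique} are covered by some choice of $M$ and $K$, it also proves uniqueness.

For existence, we argue as in \cite{H}. The data $(e^{\varepsilon\Delta}u_0,e^{\varepsilon\Delta}v_0)$ belong to $\Reg$ and converge to $(u_0,v_0)$ with respect to $\|\cdot\|_*$ as $\varepsilon\searrow0$. By Lemma~\ref{lem:late} and the Arzel\`a--Ascoli theorem, a sequence of the corresponding regular solutions converges in $C^{2,1}_{\mathrm{loc}}(\Ob\times(0,\infty))^2$ to a solution $(u,v)$ on $(0,\infty)$. Both estimates of Lemma~\ref{lem:zero} pass to the limit. The first one yields \eqref{attain}. The second one shows that $v(t)\to v_0$ in $L^1(\Omega)$, and thus in $L^p(\Omega)$ for all $p<\infty$ because $0\le v\le K$.
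\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
The mass of $u$ is a positive constant, and $\io v(t)$ is nonincreasing and positive for small $t$. As in Lemma~\ref{lem:any}, it follows that $(u(s),v(s))\in\Reg$ for all $s\in(0,T)$ if $M$ and $K$ are chosen suitably. Lemma~\ref{lem:zero} then gives
\[
\|u(t)-u(s)\|_*+\|v(t)-v(s)\|_*\le C(t-s)^{\frac14}\qquad\text{for }0<s<t<\min\{1,T\}.
\]
By weak-$*$ compactness, $(u(t),v(t))$ therefore has a vague limit $(u_0,v_0)$ as $t\searrow0$, where $u_0\in\Mp$ has positive mass, $0\le v_0\le K$ and $\io v_0>0$. Theorem~\ref{thm:unique} shows that $(u,v)$ is determined by this limit.
\end{proof}

\end{document}
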